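# Collisions of random walks: stability under finite modifications and instability under quasi-isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow, Peres and Sousi asked whether adding finitely many vertices and edges to a graph can change whether independent random walks on it collide infinitely often. We prove that it cannot, for every recurrent graph and any number of walks. In contrast, the infinite collision property is not a quasi-isometry invariant: for both two and three walks, it can be switched on by subdividing some edges of a tree of maximum degree three. Finally, on unimodular random graphs of bounded degree, three walks collide infinitely often if and only if $\sum_n p_{2n}(o,o)^2=\infty$.

## 1. Introduction

Graphs are infinite, connected, simple and locally finite. Run $k\ge2$ independent discrete-time simple random walks from a common vertex. A *collision* is a time at which all $k$ walks occupy the same vertex. The graph has the *finite* (respectively *infinite*) *$k$-collision property* if, from every common starting vertex, the number of collisions is almost surely finite (respectively infinite). If the graph is recurrent or has bounded degree, exactly one of the two properties holds. For bounded degree only $k=2,3$ are of interest, since four walks always collide finitely often [7, Remark 2.3].

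**Previous results.** Krishnapur and Peres [12] discovered that a recurrent graph, the comb lattice, can have the finite 2-collision property. Barlow, Peres and Sousi [2] gave a sufficient condition for infinitely many collisions in terms of Green functions. Hutchcroft and Peres [11] proved the infinite 2-collision property for recurrent unimodular random graphs of finite expected degree. Thresholds for several families of combs are determined in [2, 6, 9, 10].

For three walks, Croydon and De Ambroggio [7] showed that the comb with teeth of length $\log^\alpha|x|$ has infinitely many collisions exactly when $\alpha\le1$. Combs with i.i.d. teeth are treated in [6, 9], and the four-dimensional random walk trace in [8].

Much less is known about how robust these properties are. Astoquillca [1] recently showed that, for two walks on a bounded-degree graph, discrete and constant-speed continuous time give the same answer. The properties are not monotone in the graph [2]. Barlow, Peres and Sousi [2, Section 6, Question 7] asked whether they even survive the addition of finitely many vertices and edges. To our knowledge, both this question and that of quasi-isometry invariance have remained open. We settle both.

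**New results.** Call $G'$ a *finite modification* of $G$ if their vertex sets and their edge sets have finite symmetric differences.

**Theorem 1.** *Let $k\ge2$ and let $G'$ be a finite modification of $G$. Then $G$ has the finite $k$-collision property if and only if $G'$ does. Consequently, if $G$ is recurrent or has bounded degree, then $G$ has the infinite $k$-collision property if and only if $G'$ does.*

We prove more: up to parity, a finite modification of a recurrent graph does not change which moving targets are hit infinitely often (Theorem 4.1).

**Theorem 2.** *For each $k\in\{2,3\}$ there is a one-ended tree of maximum degree three with the finite $k$-collision property, such that subdividing a suitable set of its edges, each once, gives a tree with the infinite $k$-collision property.*

Thus no quasi-isometry invariant condition characterizes infinitely many double or triple collisions, even among recurrent trees. Under unimodularity, however, there is an exact criterion for three walks.

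**Theorem 3.** *Write $p_n$ for the transition density.*

*(a) On a bounded-degree graph, the expected number of collisions of three walks started at $o$ is infinite if and only if*
$$\sum_n p_{2n}(o,o)^2=\infty. \tag{1.1}$$

*(b) Almost surely, a unimodular random graph $(G,o)$ of bounded degree has the infinite 3-collision property if and only if (1.1) holds.*

By [1] and duality [13, Chapter V], the infinite 2-collision property of a bounded-degree graph is equivalent to every stationary measure of its voter model being a mixture of the two consensus states. That property is therefore also stable under finite modifications and unstable under quasi-isometries.

**Methods.** Hitting properties are usually transferred between Markov chains through pointwise comparison of Green kernels [1, 4]. We show that a finite modification changes each transition probability by at most a bounded factor *plus a summable error* (Section 3), and that this weaker comparison suffices (Section 4).

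Theorem 2 multiplies many bounded changes of hitting probabilities, as in the work of T. Lyons [15] and Benjamini [3] on the Liouville property. Part (b) of Theorem 3 combines part (a) with the last-collision argument of [11].

## 2. Preliminaries

Let $m(x)=\deg x$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(m)$. Let $P$ be the transition operator and $\Delta=I-P$. Put
$$\mathcal E(f,g)=\langle f,\Delta g\rangle=\sum_{\text{edges }e}\nabla_ef\,\nabla_eg,\qquad \mathcal E(f)=\mathcal E(f,f).$$
Then $(f(x)-f(y))^2\le d(x,y)\mathcal E(f)$. With $\delta_x=1_{\{x\}}/m(x)$, the discrete and continuous heat kernels are
$$p_n(x,y)=\langle\delta_x,P^n\delta_y\rangle=\frac{P^n(x,y)}{m(y)},\qquad h_t(x,y)=\langle\delta_x,e^{-t\Delta}\delta_y\rangle .$$

We use standard facts about electrical networks [14, Chapter 2]. In particular, the Green density of the walk killed on leaving a finite set $U$ satisfies $g_U(x,y)\le g_U(x,x)=R_{\rm eff}(x,U^c)$. Constants $c,C$ may depend on the graphs and on fixed vertices, but not on time or scale parameters.

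**Zero–one law.** The tail $\sigma$-field of an irreducible recurrent Markov chain started at a point is trivial [5]. On a recurrent graph, the indicator of infinitely many collisions is therefore almost surely unchanged by averaging over any one walk. Averaging over each walk in turn shows that it is constant.

Whether this event has positive probability does not depend on the common starting vertex, since the walks can move together between any two vertices. On a transient graph of bounded degree, the expected number of collisions is at most $C\sum_np_{2n}(o,o)<\infty$. These facts give the dichotomy stated in the introduction.

The next two lemmas are standard.

**Lemma 2.1.** *Fix $x$, and put $w_n=p_{2n}(x,x)$ and $f_n=p_n(x,\cdot)+p_{n+1}(x,\cdot)$.*

*(a) The sequence $w_n$ is nonincreasing, $\|f_n\|^2\le4w_n$, and $\mathcal E(f_n)\le4w_{\lfloor n/2\rfloor}/(n+2)$.*

*(b) If $S$ is a nonempty set of vertices within distance $d$ of $x$, then $w_n\le4/|S|+2d/(n+1)$.*

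*(c) For a universal $C$, $\;p_n(x,y)\le C(1+n)^{-1/2}$ and $h_t(x,y)\le C(1+t)^{-1/2}$.*

*Proof.* Part (a) follows from the spectral theorem, since
$$(1-\lambda)(1+\lambda)^2\lambda^{2i}\le2(1-\lambda^2)\lambda^{2i}\le2/(i+1)\qquad(|\lambda|\le1).$$
For (b), we have $\sum_y f_{2n}(y)m(y)=2$, so some $y\in S$ has $f_{2n}(y)\le2/|S|$. Hence
$$w_n\le f_{2n}(x)\le\frac2{|S|}+\sqrt{\frac{2dw_n}{n+1}}\le\frac2{|S|}+\frac{w_n}2+\frac d{n+1}.$$
For (c), take $S$ to be a path of length $\lceil\sqrt n\rceil$ from $x$, and use
$$p_n(x,y)^2\le p_{2\lfloor n/2\rfloor}(x,x)\,p_{2\lceil n/2\rceil}(y,y). \tag{2.1}$$
Finally, $h_t$ is a Poisson average of the $p_n$. ∎

**Lemma 2.2.** *Let $B\ge0$ be a bounded self-adjoint operator. If $\langle v,f\rangle^2\le C\langle f,Bf\rangle$ for all $f$, then the spectral measure $\mu_v$ of $B$ at $v$ satisfies $\int s^{-1}\mu_v(ds)\le C$.*

*Proof.* For $f=(B+\eta)^{-1}v$ with $\eta>0$, the hypothesis gives $\langle v,f\rangle^2\le C\langle v,f\rangle$. Let $\eta\downarrow0$. ∎

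## 3. Heat kernels under a finite modification

In this section and the next, $G'\supset G$ is obtained by adding finitely many vertices and edges. The vertex sets are $V\subset V'$, and primes refer to $G'$.

**Proposition 3.1.** *Let $o\in V$ be incident to no new edge, and put $u(t)=h_t(o,o)$ and $u'(t)=h'_t(o,o)$. For every $\varepsilon>0$ there is $r\in L^1(0,\infty)$ such that*
$$|u-u'|\le\varepsilon(u+u')+r .$$

*Proof.* Call a function *negligible* if its absolute value admits such a bound for every $\varepsilon>0$. Finite linear combinations of negligible functions are negligible. Dots denote time derivatives, and $*$ denotes convolution on $[0,\infty)$.

Fix $o_1\in V\setminus\{o\}$. Put $\bar x=x$ for $x\in V$. For new vertices $x$, put $\bar x=o_1$ and $m(x)=0$. On $V'$ define $f_t(x)=h_t(o,\bar x)$ and $f'_t(x)=h'_t(o,x)$.

The function $s\mapsto\sum_xm'(x)f'_s(x)f_{t-s}(x)$ equals $u(t)$ at $s=0$ and $u'(t)$ at $s=t$. By the two heat equations, its derivative is
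$$-\mathcal E'(f'_s,f_{t-s})+\mathcal E(f'_s,f_{t-s})-\sum_x(m'-m)(x)f'_s(x)\dot f_{t-s}(x).$$
Therefore
$$u-u'=\sum_{e\text{ new}}\nabla_ef'*\nabla_ef+\sum_x(m'-m)(x)\,f'(x)*\dot f(x). \tag{3.1}$$
Both sums are finite. We show that each term is negligible.

*Edge terms.* Each factor in an edge term has the form $\alpha(t)=h_t(o,x)-h_t(o,y)$, in $G$ or in $G'$. We establish two properties of such a function, using the notation of $G$.

First, its primitive is bounded. Indeed, $g=\int_0^th_s(o,\cdot)\,ds$ satisfies $\Delta g=\delta_o-h_t(o,\cdot)$. For $a>0$ the set $U=\{g>a\}$ is finite, and summing $m\Delta g$ over $U$ gives
$$\sum_{z\in U,\ z'\notin U,\ z\sim z'}\bigl(g(z)-g(z')\bigr)\le1 .$$
All summands are positive and $a$ is arbitrary, so $|\nabla_eg|\le1$ on every edge. Hence $|\int_0^t\alpha|\le d(x,y)$ for all $t$.

Second, put $v=\delta_x-\delta_y$. Write $\alpha(t)=\int e^{-ts}\mu(ds)$, where $\mu$ is the signed spectral measure of $\Delta$ for the pair $(\delta_o,v)$, and define
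$$\alpha^\sharp(t)=\int e^{-ts}\,|\mu|(ds).$$
We claim that $t\mapsto\alpha^\sharp(t/2)$ is negligible. Let $a^2$ and $b^2$, with $a,b\ge0$, be the densities of $\mu_{\delta_o}$ and $\mu_v$ with respect to $\omega=\mu_{\delta_o}+\mu_v$. By Cauchy–Schwarz, $d|\mu|\le ab\,d\omega$. For $s>0$, the substitution $z=ae^{-ts/2}$ gives
$$\int_0^\infty\bigl(abe^{-ts/2}-\varepsilon a^2e^{-ts}\bigr)_+dt=\frac2s\int_0^a(b-\varepsilon z)_+\,dz\le\frac{b^2}{\varepsilon s}.$$
Integrating against $\omega$ and applying Lemma 2.2 proves the claim:
$$\int_0^\infty\bigl(\alpha^\sharp(t/2)-\varepsilon u(t)\bigr)_+dt\le\frac1\varepsilon\int\frac{\mu_v(ds)}s\le\frac{d(x,y)}\varepsilon .$$

Now let $\alpha*\beta$ be an edge term, and put $B(s)=\int_0^s\beta$. Since $\int_{t/2}^\infty|\dot\alpha|\le\alpha^\sharp(t/2)$, integration by parts gives
$$\Bigl|\int_0^{t/2}\beta(s)\alpha(t-s)\,ds\Bigr|=\Bigl|B(t/2)\alpha(t/2)+\int_0^{t/2}B(s)\dot\alpha(t-s)\,ds\Bigr|\le2\|B\|_\infty\,\alpha^\sharp(t/2).$$
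The other half of the convolution is symmetric. Thus $\alpha*\beta$ is negligible.

*Vertex terms.* Suppose $m'(x)\ne m(x)$, and put $\gamma(t)=f'_t(x)$ and $\eta(t)=f_t(x)$. Since $\bar x\neq o$, we have $\eta(0)=0$. Hence
$$(\gamma*\dot\eta)(t)=\gamma(t/2)\eta(t/2)+\int_0^{t/2}\bigl(\gamma(s)\dot\eta(t-s)+\eta(s)\dot\gamma(t-s)\bigr)ds .$$
This is bounded for $t\le1$, so let $t\ge1$. The spectral theorem, Cauchy–Schwarz and Lemma 2.1(c) give
$$\sup_{s\ge t/2}\bigl(\eta(s)+t|\dot\eta(s)|\bigr)\le C\sqrt{u(t/4)\,h_{t/4}(\bar x,\bar x)}\le Ct^{-1/4}u(t/4)^{1/2}.$$
The same holds for $\gamma$, with $u'$ in place of $u$. Since also $\gamma(s),\eta(s)\le C(1+s)^{-1/2}$,
$$|(\gamma*\dot\eta)(t)|\le Ct^{-3/4}\bigl(u(t/4)^{1/2}+u'(t/4)^{1/2}\bigr).$$
The function $u$ is the Laplace transform of a positive measure, so it is log-convex. Thus
$$u(t/4)\le u(t/8)^{6/7}u(t)^{1/7}\le Ct^{-3/7}u(t)^{1/7}.$$
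By Young's inequality,
$$t^{-3/4}u(t/4)^{1/2}\le Ct^{-27/28}u(t)^{1/14}\le\varepsilon u(t)+C_\varepsilon t^{-27/26}.$$
The last term is integrable on $[1,\infty)$. The same argument applies to $u'$, so the vertex terms are negligible. ∎

For nonnegative sequences, write $a_n\preceq b_n$ if $\sum_n(a_n-Cb_n)_+<\infty$ for some $C$. Write $a_n\approx b_n$ if also $b_n\preceq a_n$. Both relations are transitive. Dominated convergence shows that if $a_n\preceq b_n$ and all $b_n>0$, then
$$\sum_n(a_n-Cb_n)_+\to0\qquad\text{as }C\to\infty. \tag{3.2}$$

Call $n\ge0$ *admissible for $(x,y)\in V^2$* if $G$ is not bipartite, or if $n\equiv d(x,y)\pmod2$.

**Corollary 3.2.** *For all $x,y\in V$ and every even $l\ge0$, along the admissible $n$,*
$$p_{n+l}(x,y)\approx p_n(x,y)\approx p'_n(x,y)\approx p'_{n+l}(x,y).$$

*Proof.* Since $u$ is decreasing, $u(n)-u(n+1)$ is summable. Hence $u(n)\approx u(n+1)$, and likewise for $u'$. Proposition 3.1 with $\varepsilon=1/3$ gives
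$$u'(n+1)\le\int_n^{n+1}u'\le2u(n)+\tfrac32\int_n^{n+1}r,$$
and symmetrically. Thus $u(n)\approx u'(n)$.

Admissibility in $G$ implies the corresponding condition in $G'$. It therefore suffices to prove, in an arbitrary graph, that $p_n(x,y)\approx u(n)$ along the admissible $n$.

Put $\|v\|_n^2=\langle v,e^{-n\Delta}v\rangle$. By Lemma 2.2, $\sum_n\|\delta_x-\delta_o\|_n^2<\infty$ for every $x$. Expanding $\delta_x$ and $\delta_y$ around $\delta_o$ gives
$$|h_n(x,y)-u(n)|\le\tfrac12u(n)+C\bigl(\|\delta_x-\delta_o\|_n^2+\|\delta_y-\delta_o\|_n^2\bigr).$$
Hence $h_n(x,y)\approx u(n)$.

Next,
$$\sum_{n\ge0}\bigl|\tfrac12(1+\lambda)\lambda^n-e^{-n(1-\lambda)}\bigr|\le3\qquad(|\lambda|\le1).$$
For $\lambda<0$, use the triangle inequality. For $\lambda=1-s\in[0,1)$, all differences have the same sign, and the sum equals $(1-e^{-s})^{-1}-s^{-1}+\frac12\le\frac32$. By the spectral theorem,
$$\sum_n\bigl|\tfrac12\bigl(p_n(x,y)+p_{n+1}(x,y)\bigr)-h_n(x,y)\bigr|<\infty .$$
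In a bipartite graph, $p_{n+1}(x,y)=0$ for admissible $n$, and the proof is complete.

Otherwise, an alternating sum along an odd closed walk through $x$ gives
$$f(x)^2\le C\sum_{\text{edges }\{z,z'\}}(f(z)+f(z'))^2=C\langle f,(I+P)f\rangle,$$
and similarly for $y$. By Lemma 2.2, $(1+\lambda)^{-1}$ is integrable for the spectral measures of $P$ at $\delta_x$ and $\delta_y$. Since $\sum_n|\lambda^n-\lambda^{n+1}|\le2/(1+\lambda)$, Cauchy–Schwarz gives $\sum_n|p_n(x,y)-p_{n+1}(x,y)|<\infty$. This completes the non-bipartite case. ∎

In particular, $G$ is recurrent if and only if $G'$ is.

## 4. Moving targets and the proof of Theorem 1

Now let $o\in V$ be arbitrary, and put
$$\Lambda=\{(x,n):x\in V,\ n\text{ is admissible for }(o,x)\}.$$

**Theorem 4.1.** *Suppose $G$ is recurrent. Let $X$ and $X'$ be simple random walks from $o$ on $G$ and $G'$. For every $A\subset\Lambda$,*
$$\mathbb P\bigl((X_n,n)\in A\text{ infinitely often}\bigr)=\mathbb P\bigl((X'_n,n)\in A\text{ infinitely often}\bigr).$$

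*Proof.* Both probabilities are $0$ or $1$. Let $Y,\tilde Y$ be the two walks in either order, with transition densities $q,\tilde q$, extended by zero to negative times. Assume that $Y$ visits $A$ infinitely often almost surely. We prove the same for $\tilde Y$.

Choose a finite set $K\subset V$ containing $o$ and every vertex of $V$ incident to a new edge. For $x\in V$ and $a\in K$, let $\varphi_i(x,a)$ be the probability that the walk from $x$ first hits $K$ at time $i\ge0$, at the vertex $a$. Let $\kappa_n$ be the transition density on $V$ of the walk killed on $K$. Both $\varphi$ and $\kappa$ are the same for the two graphs.

Decomposing at the first and last visits to $K$, and reversing the final piece, gives
$$q_n(x,y)=\kappa_n(x,y)+\sum_{a,b\in K}\ \sum_{i+r+j=n}\varphi_i(x,a)\,q_r(a,b)\,\varphi_j(y,b) \tag{4.1}$$
for $x,y\in V$. The same identity holds for $\tilde q$.

*Choice of constants.* Choose an even $l$ such that $q_{r+l}(a,b)$ and $\tilde q_{r+l}(a,b)$ are positive for all $a,b\in K$ and all admissible $r$. Put $D=\max_Km'$ and $\varepsilon=1/(4D|K|)$.

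By Corollary 3.2 and (3.2), we can choose first $C_1$ and then $C_2$, together with nonnegative sequences $\beta,\gamma$ each of sum at most $\varepsilon$, such that
$$\tilde q_r(a,b)\le C_1q_{r+l}(a,b)+\beta_r, \tag{4.2}$$
$$q_r(o,b)+C_1q_{r+l}(o,b)\le C_2\tilde q_{r+l}(o,b)+\gamma_r. \tag{4.3}$$
These hold for all $a,b\in K$ and all $r$ admissible for the pair concerned.

*Comparison of potentials.* Fix $N$. Let $\sigma$ be the first $n\ge N$ with $(Y_n,n)\in A$, and let $\sigma_1$ be the first $n\ge\sigma$ with $Y_n\in K$. Let $\nu$ and $\pi$ be the laws of $(Y_\sigma,\sigma)$ and $(Y_{\sigma_1},\sigma_1)$. Both are supported on $\Lambda$, because between these times the walk uses only edges of $G$.

Fix $(y,t)\in\Lambda$. By the strong Markov property at $\sigma$ and by (4.1),
$$\sum_{x,n}\nu(x,n)\kappa_{t-n}(x,y)\le q_t(o,y)=\sum_{b\in K,\,r\ge0}q_r(o,b)\varphi_{t-r}(y,b).$$
Applying (4.1) to $\tilde q$ now gives
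$$\sum_{x,n}\nu(x,n)\tilde q_{t-n}(x,y)\le\sum_{b,r}\Bigl[q_r(o,b)+\sum_{a,\,s\le r}\pi(a,s)\tilde q_{r-s}(a,b)\Bigr]\varphi_{t-r}(y,b).$$
Only pairs $(b,r)\in\Lambda$ contribute, so (4.2) and (4.3) apply.

The strong Markov property at $\sigma_1$ gives $\sum_{a,s}\pi(a,s)q_{r+l-s}(a,b)\le q_{r+l}(o,b)$. The bracket is therefore at most $C_2\tilde q_{r+l}(o,b)+\theta_r$, where
$$\theta_r=\gamma_r+\sum_{a,\,s\le r}\pi(a,s)\beta_{r-s},\qquad\sum_r\theta_r\le2\varepsilon .$$
Using (4.1) once more, and the bound $\varphi_j(y,b)\le D\tilde q_j(b,y)$, we obtain
$$\sum_{x,n}\nu(x,n)\tilde q_{t-n}(x,y)\le C_2\tilde q_{t+l}(o,y)+D\sum_{b,r}\theta_r\tilde q_{t-r}(b,y). \tag{4.4}$$

*From potentials to hitting probabilities.* Choose a finite set $F\subset A\cap\{n\ge N\}$ with $\nu(F)\ge3/4$. Let $H(x,n)$ be the probability that $\tilde Y$, started from $x$ at time $n$, visits $F$. Decomposing at the last visit to $F$,
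$$H(x,n)=\sum_{(y,t)\in F}\tilde q_{t-n}(x,y)\,e(y,t)$$
for weights $e(y,t)\ge0$ that do not depend on $(x,n)$. Summing (4.4) against these weights gives
$$\tfrac34\le\sum_{x,n}\nu(x,n)H(x,n)\le C_2H(o,-l)+2\varepsilon D|K|=C_2H(o,-l)+\tfrac12 .$$

The constant $C_2$ does not depend on $N$. Hence $\tilde Y$, started from $o$ at time $-l$, visits $A$ infinitely often with probability at least $1/(4C_2)$. By tail triviality this probability is one. Since $l$ is even, this walk is at $o$ at time $0$ with positive probability, and the Markov property finishes the proof. ∎

**Proof of Theorem 1.** By comparing both graphs with their union, we may assume $G\subset G'$.

Suppose first that they are recurrent. Take independent walks $X^1,\dots,X^k$ on $G$ and $X'^1,\dots,X'^k$ on $G'$, all started at $o$. For $0\le i\le k$, let $E_i$ be the event that
$$X'^1,\dots,X'^i,X^{i+1},\dots,X^k$$
all meet at infinitely many space-time points of $\Lambda$. Condition on the walks with index other than $i$, and apply Theorem 4.1 to the set of points of $\Lambda$ occupied by all the other $k-1$ walks in the list. This gives $\mathbb P(E_{i-1})=\mathbb P(E_i)$, and so $\mathbb P(E_0)=\mathbb P(E_k)$.

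The event $E_0$ is that of infinitely many collisions on $G$. Thus the infinite $k$-collision property passes from $G$ to $G'$.

Conversely, suppose $G'$ has this property. It suffices to show $\mathbb P(E_k)>0$. A collision in the finite set $V'\setminus V$ is followed within bounded time by one in $V$, with probability bounded below. So almost surely infinitely many collisions occur in $V$.

If $G$ is not bipartite, or if $G'$ is bipartite, all of these lie in $\Lambda$. In the remaining case, suppose $\mathbb P(E_k)=0$. Then almost surely infinitely many of them lie outside $\Lambda$. With positive probability, all $k$ walks on $G'$ are at $o$ at some fixed odd time. Restarting at that time reverses the parity, so $\mathbb P(E_k)>0$, a contradiction.

Finally, suppose the graphs are transient, and that infinitely many collisions have positive probability on one of them. Let $K'=K\cup(V'\setminus V)$, with $K$ as above. All walks eventually leave $K'$ for good. By the Markov property at a late collision, there is $x\notin K'$ from which, with positive probability, the walks avoid $K'$ and collide infinitely often. This event has the same probability on the other graph. ∎

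## 5. Proof of Theorem 2

### 5.1 The trees

Fix $k\in\{2,3\}$. For $j\ge1$ put
$$N_j=2^{10^j},\qquad n_j=\lceil5\log(j+1)\rceil,\qquad \ell_j=\begin{cases}10^{j^2+1}&\text{if }k=2,\\ N_j&\text{if }k=3.\end{cases}$$
Let $M_j$ be the least power of two that is at least $j^{1/4}N_j$. Note that $N_{j+1}=N_j^{10}$ and $\log_2M_j\le\ell_j\le N_j$.

For an integer $L\ge1$, build a tree $\mathbb T_L$ along a ray, the *spine*, starting at $o=a_1$. Stage $j$ consists of the following pieces.

- The spine from $a_j$ to $a_{j+1}$ is made of $n_j+2$ *segments* of $\ell_j$ edges each. Their endpoints, in order, are $a_j=x_{j,0},\,x_{j,1},\dots,x_{j,n_j},\,x_{j,n_j+1}=v_j,\,a_{j+1}$.
- For $1\le i\le n_j$, a *stalk* of $L\ell_j$ edges joins $x_{j,i}$ to the root of a *trap*. A trap is a complete binary tree with $N_j^9$ leaves, its *core*, with a path of $N_j$ edges, a *leg*, attached to each leaf.
- An edge joins $v_j$ to the root of a *room*, which is a complete binary tree with $M_j$ leaves.

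This tree has maximum degree three and one end, so it is recurrent. The union $R_j$ of the first $j$ stages satisfies
$$N_{j+1}\le|R_j|\le Cn_jN_{j+1},\qquad\operatorname{diam}R_j\le Cn_jN_j,\qquad d(o,a_{j+1})\le Cn_j\ell_j. \tag{5.1}$$

We show that $\mathbb T_1$ has the finite $k$-collision property and $\mathbb T_{2500}$ has the infinite one. It follows that, for some $L$, the tree $\mathbb T_L$ has the finite property and $\mathbb T_{L+1}$ the infinite one. Since $\mathbb T_{L+1}$ arises from $\mathbb T_L$ by subdividing some stalk edges once, this proves Theorem 2.

The idea is that walks which pass all traps of stage $j$ have a good chance to collide in its room. The probability of passing is roughly a negative power of $j$, with an exponent that depends on $L$.

### 5.2 Finitely many collisions for $L=1$

Put $T_j=N_j^5$ and $w_n=p_{2n}(o,o)$. Throughout, $j$ is large.

**Step 1: rooms are reached late.** The resistance from $x_{j,i}$ to the set of core leaves of its trap is at most $\ell_j+1\le2\ell_j$. So the walk from $x_{j,i}$ hits $x_{j,i+1}$ before those leaves with probability at most $2/3$. By the strong Markov property, the walk from $o$ reaches $v_j$ without visiting a core leaf of stage $j$ with probability at most $(2/3)^{n_j}\le j^{-2}$.

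If $y$ is such a leaf and $z$ is the root of its trap, symmetry gives $P^n(y,z)=3p_n(z,y)\le3N_j^{-9}$. Hence the walk from $y$ hits $z$ within $T_j$ steps with probability at most $3N_j^{-4}$.

Thus $v_j$ is reached by time $T_j$ with probability at most $j^{-2}+3N_j^{-4}$. Let $\Omega_j$ be the component of $o$ after deleting $v_{j+1}$. By Borel–Cantelli, almost surely, for all large $j$, all $k$ walks stay in $\Omega_j$ until time $T_{j+1}$. It remains to show that the probability of a collision in $\Omega_j$ during $I_j=[T_j,T_{j+1})$ is summable in $j$.

**Step 2: the expected number of collisions.** By Lemma 2.1(c), for every vertex set $B$ and every $n\ge1$,
$$\mathbb P(\text{collision in }B\text{ at time }n)\le Cn^{1-k/2}\sum_{x\in B}p_n(o,x)^2\le Cn^{1-k/2}w_n. \tag{5.2}$$
We claim that
$$\Gamma_j:=\sum_{n=T_j/2}^{2T_{j+1}}n^{1-k/2}w_n\le\begin{cases}N_j^{o(1)}&\text{if }k=2,\\ C\log j&\text{if }k=3.\end{cases} \tag{5.3}$$

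For $k=2$, the core of the first trap of stage $j+1$ has more than $T_{j+1}$ vertices, all within distance $N_j^{o(1)}$ of $o$. Lemma 2.1(b) gives $w_n\le4/T_{j+1}+N_j^{o(1)}/n$, which proves the claim.

For $k=3$, Lemma 2.1(b) with $S=R_i$ gives $w_n\le C(N_{i+1}^{-1}+n_iN_i/n)$. Use $i=j$ for $n\le N_{j+1}^2$, and $i=j+1$ for larger $n$. Then
$$\Gamma_j\le C\Bigl(1+\frac{n_jN_j}{\sqrt{T_j}}+\frac{\sqrt{T_{j+1}}}{N_{j+2}}+n_{j+1}\Bigr)\le C\log j.$$

**Step 3: collisions deep inside paths.** Write $N=N_j$ and $H=\sqrt N$. Call a vertex *smooth* if every vertex within distance $H$ of it has degree two. As in [2, 12], we use the fact that one collision at such a vertex produces many.

From a smooth vertex, the walks behave like walks on $\mathbb Z$ for $H$ steps. The expected number of collisions during those steps is at least $c\sum_{n=1}^Hn^{-(k-1)/2}$. This is at least $cN^{1/4}$ for $k=2$, and at least $c\,10^j$ for $k=3$.

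By (5.2), the expected number of collisions in $[T_j,2T_{j+1}]$ is at most $C\Gamma_j$. The strong Markov property therefore bounds the probability of a collision at a smooth vertex during $I_j$ by $C\Gamma_jN^{-1/4}$ for $k=2$, and by $C\Gamma_j10^{-j}$ for $k=3$. Both bounds are summable by (5.3).

**Step 4: the remaining vertices.** Let $B$ be the set of non-smooth vertices of $\Omega_j$. We claim that, for every $f$,
$$\sum_{x\in B}f(x)^2\le CN^{-1/2}\|f\|^2+CN^4\mathcal E(f). \tag{5.4}$$

Let $Q$ be a finite subtree, and let $\mathcal E_Q$ be the energy on its edges. For $x,y\in Q$ we have $f(x)^2\le2f(y)^2+2\operatorname{diam}(Q)\mathcal E_Q(f)$. Hence, for $B_Q\subset Q$,
$$\sum_{B_Q}f^2\le2\frac{|B_Q|}{|Q|}\sum_Qf^2+2|B_Q|\operatorname{diam}(Q)\,\mathcal E_Q(f). \tag{5.5}$$
We cover $B$ by suitable sets $B_Q$.

Partition each trap of stages $j$ and $j+1$ into paths, by deleting the edge from each internal core vertex to its right child. Each path consists of at most $1+9\log_2N_{j+1}\le H$ core vertices, followed by an entire leg. If $k=3$, add the segments and stalks of stage $j+1$ to this family of paths.

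Every path in the family has at least $N$ vertices, and its non-smooth vertices are among the first $2H$ or the last $2H$. For each end of each path, let $Q$ consist of the $N$ vertices of the path nearest that end, and $B_Q$ of the nearest $2H$.

Let $B_0$ be the set of vertices of $\Omega_j$ on none of these paths. It is contained in the union of $R_{j-1}$, the segments, stalks and room of stage $j$, and, if $k=2$, the segments and stalks of stage $j+1$. Thus $|B_0|\le N^2$. Pair it with the subtree $Q_0=B_0\cup R_j$, which has at least $N^{10}$ vertices and diameter at most $N^2$.

Every pair satisfies $|B_Q|/|Q|\le2N^{-1/2}$ and $|B_Q|\operatorname{diam}Q\le N^4$. Each vertex lies in boundedly many of the sets $Q$. Summing (5.5) proves (5.4).

Apply (5.4) to $f=p_n(o,\cdot)+p_{n+1}(o,\cdot)$ with $n\ge T_j=N^5$. Lemma 2.1(a) gives
$$\sum_{x\in B}p_n(o,x)^2\le CN^{-1/2}w_{\lfloor n/2\rfloor}.$$
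By (5.2), the expected number of collisions in $B$ during $I_j$ is at most $CN_j^{-1/2}\Gamma_j$, which is summable. Hence $\mathbb T_1$ has the finite $k$-collision property.

### 5.3 Infinitely many collisions for $L=2500$

Fix a large $j$. Write $\ell=\ell_j$, $M=M_j$, $x_i=x_{j,i}$ and $\Theta=\Theta_j=\ell M/4$. Let $\mathcal L$ be the set of leaves of the room of stage $j$.

**Step 1: reaching the stage.** Let $\tau_j$ be the hitting time of $a_j$ from $o$. By the commute time identity and (5.1), $\mathbb E\tau_j\le Cn_j^2N_j\ell_{j-1}$. Therefore
$$\mathbb P(\tau_j>\Theta_j/2)\le Cn_j^2\ell_{j-1}/\ell_j,$$
which is summable. Almost surely, each walk has $\tau_j\le\Theta_j/2$ for all large $j$.

**Step 2: passing the traps.** Start a walk at $a_j$. Let $\rho$ be the first time it hits $\mathcal L$, a trap root of stage $j$, or $a_{j+1}$. We claim that
$$\mathbb P_{a_j}(X_\rho\in\mathcal L,\ \rho\le\Theta/2)\ge cj^{-1/8}. \tag{5.6}$$

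Let $\varepsilon_i$ be the probability that the walk from $x_i$ hits a trap root of stage $j$ before $x_{i+1}$. Put $\xi=L^{-1/2}=1/50$. For $1\le i\le n_j$, the walk from $x_i$ first reaches $x_{i-1}$, $x_{i+1}$ or its own trap root with probabilities proportional to $1,1,\xi^2$. Hence
$$\varepsilon_0=0,\qquad\varepsilon_i=\frac{\xi^2+\varepsilon_{i-1}}{1+\xi^2+\varepsilon_{i-1}},$$
and induction gives $\varepsilon_i\le\xi$.

The resistance from $v_j$ to $\mathcal L$ is at most $2$. So the walk from $v_j$ hits $\mathcal L$ before $\{x_{n_j},a_{j+1}\}$ with probability at least $1/2$. Thus
$$\mathbb P_{a_j}(X_\rho\in\mathcal L)\ge\tfrac12(1-\xi)^{n_j}\ge cj^{-1/8}.$$

Before time $\rho$, the accessible vertices outside the room have total degree at most $Cn_jN_j$. The Green density from $a_j$ is at most $(L+1)\ell$, the distance to the first trap root. Inside the room, the depth has drift $1/3$. Each entry therefore reaches $\mathcal L$ with probability at least $1/2$, and lasts on average at most $C\log M\le C\ell$ steps.

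It follows that $\mathbb E_{a_j}\rho\le Cn_j\ell N_j$. Hence $\mathbb P_{a_j}(\rho>\Theta/2)\le Cn_jj^{-1/4}=o(j^{-1/8})$, which proves (5.6). By symmetry, given $\rho$ and the event $X_\rho\in\mathcal L$, the vertex $X_\rho$ is uniform on $\mathcal L$.

**Step 3: colliding in the room.** Let $U$ be the component of $v_j$ after deleting $x_{n_j}$ and $a_{j+1}$. Let $\zeta$ be its exit time and $p^U$ the killed transition density. We have $m(U)\le CM$ and $g_U(x,x)\le2\ell$ on $U$, so $\max_{x\in U}\mathbb E_x\zeta\le C\Theta$.

Also $g_U(v_j,y)=\ell/2$ for $y\in\mathcal L$. Hence, for $x\in\mathcal L$,
$$2\Theta\le\mathbb E_{v_j}\zeta\le\mathbb E_x\zeta\le\Theta+C\Theta\,\mathbb P_x(\zeta>\Theta),$$
and so $\mathbb P_x(\zeta>\Theta)\ge c$.

Let $\mu$ be uniform on $\mathcal L$. For integers $t\le\Theta$, Cauchy–Schwarz and reversibility give
$$c\le\mathbb P_\mu(\zeta>t)^2\le\frac{m(U)}{M^2}\sum_{x,y\in\mathcal L}p^U_{2t}(x,y)=\frac{m(U)}M\,\mathbb P_\mu(X_{2t}\in\mathcal L,\ \zeta>2t).$$
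By symmetry, $\mathbb P_\mu(X_{2t}=y,\ \zeta>2t)\ge c/M$ for each $y\in\mathcal L$.

Now start $k$ independent walks from $\mu$, at times $s_1,\dots,s_k\in[0,\Theta]$ of equal parity, and kill them on leaving $U$. Let $Z$ count their collisions in $\mathcal L$ during $[\Theta,2\Theta]$. Then
$$\mathbb EZ\ge c\,\Theta M^{1-k}\ge c\,\ell M^{2-k}.$$
The strong Markov property at the first such collision gives
$$\mathbb E[Z\mid Z>0]\le\max_{x\in\mathcal L}\sum_{n\le\Theta}\sum_{y\in\mathcal L}p_n^U(x,y)^k. \tag{5.7}$$

For $k=2$, the right side is at most $\max_xg_U(x,x)\le2\ell$. Hence $\mathbb P(Z>0)\ge c$.

For $k=3$, every leaf has $\min(n+1,M)$ leaves within distance $C\log(n+2)$. Lemma 2.1(b) and (2.1) give
$$\max_{x,y\in\mathcal L}p_n(x,y)\le C\Bigl(\frac1M+\frac{\log(n+2)}{n+1}\Bigr).$$
The right side of (5.7) is at most the sum over $n\le\Theta$ of the square of this bound. That sum is at most $C(1+\Theta/M^2)\le C$. Hence $\mathbb P(Z>0)\ge c\ell/M$.

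In both cases,
$$\mathbb P(Z>0)\ge cj^{-1/4}. \tag{5.8}$$

**Step 4: conclusion.** Let $\mathcal F_j$ be generated by the $k$ walks from $o$, each stopped at its own hitting time of $a_j$. Let $A_j\in\mathcal F_{j+1}$ be the event that they collide in the room of stage $j$ before any of them hits $a_{j+1}$.

All arrival times in $\mathcal L$ have the same parity. On the event that every walk has $\tau_j\le\Theta_j/2$, the bounds (5.6) and (5.8) therefore give
$$\mathbb P(A_j\mid\mathcal F_j)\ge cj^{-k/8-1/4}\ge cj^{-5/8}.$$
By Step 1, $\sum_j\mathbb P(A_j\mid\mathcal F_j)=\infty$ almost surely. The conditional Borel–Cantelli lemma shows that infinitely many $A_j$ occur. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

**(a)** Write $p_n=p_n(o,\cdot)$ and $w_n=\|p_n\|^2=p_{2n}(o,o)$. Since degrees are bounded, the expected number of triple collisions is comparable to
$$J=\sum_n\sum_xp_n(x)^3m(x).$$
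As $\sum_xp_n(x)m(x)=1$, Cauchy–Schwarz gives $J\ge\sum_nw_n^2$.

For the converse, put $\bar w_i=i^{-1}\sum_{n<i}w_n$, which is nonincreasing. Let $T\ge2$ be a power of two, and put $p^*(x)=\max_{T\le n<2T}p_n(x)$. Then
$$p^*\le p_T+p_{T+1}+\sum_{T\le n<2T}|p_{n+2}-p_n| .$$
For $n\ge T$, the spectral theorem gives $\|p_{n+2}-p_n\|\le CT^{-1}\|p_{T/2}\|$. Therefore $\|p^*\|^2\le Cw_{T/2}\le C\bar w_T$.

By symmetry of the kernel and the strong Markov property at the hitting time of $o$,
$$\sum_{n<2T}p_n(x)\le\sum_{n<2T}p_n(o)\le2T\bar w_T ,$$
where the last step uses $p_{2n+1}(o)\le p_{2n}(o)$. Combining the two bounds,
$$\sum_{T\le n<2T}\sum_xp_n(x)^3m(x)\le2T\bar w_T\|p^*\|^2\le CT\bar w_T^2\le C\sum_{T/2<i\le T}\bar w_i^2 .$$
Summing over $T$ and applying Hardy's inequality $\sum_i\bar w_i^2\le4\sum_nw_n^2$ gives $J\le2+C\sum_nw_n^2$. This proves (a).

**(b)** Condition (1.1) does not depend on $o$, because $p_{2n+2d(x,y)}(y,y)\ge c\,p_{2n}(x,x)$. If it fails, (a) gives the finite 3-collision property.

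For the converse we follow [11]. Unimodularity means that $\mathbb E\sum_xF(o,x)=\mathbb E\sum_xF(x,o)$ for every nonnegative measurable function $F$ of the isomorphism class of a doubly rooted graph.

Let $q(x)$ be the probability that three walks from $x$ never collide at a positive time. Decomposing at the last collision, the probability of finitely many collisions from $o$, given $G$, is
$$\sum_n\sum_xP^n(o,x)^3q(x)\le1. \tag{6.1}$$
Apply unimodularity to $F(x,y)=q(y)\sum_np_n(x,y)^3$. This gives
$$\mathbb E\Bigl[q(o)\sum_n\sum_xp_n(o,x)^3\Bigr]\le1 .$$
By (a), $q(o)=0$ almost surely on the event (1.1). This event does not depend on the root, so by unimodularity $q$ vanishes at every vertex almost surely on it. Then the probability in (6.1) is zero, from every starting vertex. ∎

**Remark.** By the proof of Corollary 3.2, condition (1.1) is equivalent to $\int_0^\infty h_t(o,o)^2\,dt=\infty$. For bounded degree, this says that the Cartesian square of $G$ is recurrent, which is a quasi-isometry invariant [14, Chapter 2]. Both trees in Theorem 2 with $k=3$ therefore satisfy (1.1), although only one has infinitely many triple collisions. So unimodularity cannot be dropped from Theorem 3(b).
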